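\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\boxi}{box}
\DeclareMathOperator{\KG}{K}
\DeclareMathOperator{\conv}{conv}

\title{Boxicity and Piercing Points:}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Proof for Petersen and the Kneser-Graphs $\KG(n,2)$}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A graph has boxicity at most $d$ if it records the intersections among some axis-parallel boxes of $\mathbb R^d$. Caoduro and Seb\H{o} proved that the Kneser-graph $\KG(n,2)$ has boxicity $n-2$ for every $n\ge5$, by classifying the maximal interval-order subgraphs of its complement and estimating their overlaps.

We give a short, self-contained proof that needs neither step. In a representation of dimension $n-3$, either one coordinate can be removed by induction, or a single point pierces all but at most $4(n-3)$ of the boxes. The pierced boxes correspond to a matching of $K_n$. This is impossible for $n\ge7$, and a brief look at the case of equality excludes $n=5$ and $n=6$.

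\keywords{Boxicity \and Kneser-graphs \and Petersen graph \and Line Graphs}
\end{abstract}

\section{Introduction}

An \emph{axis-parallel box} of $\mathbb R^d$ is a product of $d$ closed intervals. The \emph{boxicity} $\boxi(G)$ of a graph $G$ is the least $d$ for which such boxes can be assigned to the vertices of $G$ so that two vertices are adjacent exactly when their boxes meet. The parameter goes back to Roberts~\cite{Roberts}. Exact values are hard to obtain: Kratochv\'il~\cite{Kratochvil} showed that already testing $\boxi(G)\le2$ is $\mathcal{NP}$-complete.

\medskip

The vertices of the \emph{Kneser-graph} $\KG(n,k)$, where $n\ge 2k+1$, are the $k$-element subsets of $[n]:=\{1,\dots,n\}$, and its edges join disjoint subsets. Caoduro and Lichev~\cite{CL} proved $\boxi(\KG(n,k))\le n-2$ and $\boxi(\KG(n,2))\ge n-3$. Their conjecture that the upper bound is tight for $k=2$ was settled by Caoduro and Seb\H{o}~\cite{CS}, with the full proof given in~\cite{CSfull}.

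\begin{theorem}[Caoduro and Seb\H{o}]\label{thm:main}
For every $n\ge5$ we have $\boxi(\KG(n,2))=n-2$. In particular, the Petersen graph $\KG(5,2)$ has boxicity $3$.
\end{theorem}

Their proof uses the fact that $\boxi(G)$ is the least number of \emph{interval-order graphs}, that is, complements of interval graphs, covering the complement of $G$~\cite{CR}. A case analysis of vertex orderings lists all maximal interval-order subgraphs of the line graph $L(K_n)$, which is the complement of $\KG(n,2)$. Their sizes and overlaps are then compared in three separate arguments, for $n=5$, $n=6$ and $n\ge7$. More recently, Chandran and Sahoo~\cite{ChS} gave a short topological proof of $\boxi(\KG(n,k))\ge n-2k$. It uses only that interval graphs have no induced $4$-cycle, and they show that this property alone yields nothing more. For $k=2$ it therefore stops at $n-4$.

We prove Theorem~\ref{thm:main} from the definition. Instead of counting the \emph{pairs} of boxes separated along each axis, we count the \emph{boxes} that miss one point, obtained by taking the third smallest right end-point on every axis. One short lemma about this point replaces the classification, and the inequality $(n-4)(n-6)>0$ replaces the overlap estimates for $n\ge7$.

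Several ingredients have been used before. The upper bound is the construction of~\cite{CL}, written compactly for $k=2$. Adiga, Chandran and Sivadasan~\cite{ACS} bounded boxicity through common neighborhoods in the complement, and the elementary Fact~\ref{fact:neighbors} below is essentially contained in the application of their method in~\cite[Section~5]{CL}. Harvey and Wood~\cite{HW}, in their work on treewidth, exploited that the two sides of a separator of a Kneser-graph are cross-intersecting families; we use this for the two sides of a point.

\medskip

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:piercing} examines a single coordinate, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} closes with some comments and a question.

\section{Preliminaries}\label{sec:prelim}

From now on, \emph{vertices} and \emph{edges} are those of the complete graph $K_n$ on $[n]$, where $n\ge5$. Two edges are \emph{neighbors} if they are distinct and share a vertex.

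\subsection{Describing boxes by their coordinates}

A \emph{$d$-representation} of $\KG(n,2)$ assigns to each edge $e$ a closed interval $I_i(e)=[\ell_i(e),r_i(e)]$ in each of $d$ coordinates $i$, so that
\[
\textit{two edges are neighbors if and only if some coordinate separates them.}
\]
Here coordinate $i$ \emph{separates} $e$ and $f$ if $I_i(e)\cap I_i(f)=\emptyset$. In particular, the intervals of disjoint edges meet in every coordinate. Two boxes are disjoint exactly when their projections to some axis are, so $\boxi(\KG(n,2))\le d$ if and only if a $d$-representation exists. We are free to permute the coordinates and to reflect any of them.

\subsection{Common neighbors of edges}

\newtheorem{fact}{Fact}

\begin{fact}\label{fact:neighbors}
\emph{(i)} Two neighbors have $n-2$ common neighbors. The common neighbors of two disjoint edges are the four edges joining them.

\noindent\emph{(ii)} If three edges have three common neighbors, then all six edges share a vertex.
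\end{fact}

\noindent{\em Proof.}
The common neighbors of $ab$ and $ac$ are $bc$ and the $n-3$ other edges at $a$. The rest of (i) is clear.

For (ii), suppose that two of the three edges are disjoint. They are the diagonals of the $4$-cycle formed by their common neighbors. The third edge belongs to this cycle or has at most one end on it, so it has at most two neighbors in the cycle, a contradiction. The three edges thus form a triangle or a star. A triangle has no common neighbor, and every common neighbor of a star with three edges contains its center.
\qed

\section{Piercing the intervals of one coordinate}\label{sec:piercing}

Given a representation and a point $p_i\in\mathbb R$, the two \emph{sides} of $p_i$ in coordinate $i$ are
\[
L_i:=\{e: r_i(e)<p_i\}\qquad\text{and}\qquad R_i:=\{e:\ell_i(e)>p_i\}.
\]
Every edge of $L_i$ is a neighbor of every edge of $R_i$, and $p_i\in I_i(e)$ for all other edges $e$. We call coordinate $i$ \emph{thin} if $p_i$ can be chosen so that $|L_i|\le2$ and $|R_i|\le2$.

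\begin{lemma}\label{lem:thin}
If a $d$-representation of $\KG(n,2)$ has a coordinate that is not thin, then $n\ge7$ and $\KG(n-1,2)$ has a $(d-1)$-representation.
\end{lemma}

\noindent{\em Proof.}
Let $i$ be such a coordinate. Let $A$ consist of three edges with the smallest values of $r_i$, ties being broken arbitrarily, and let $p_i$ be the largest of these three values. Then $|L_i|\le2$, so $R_i$ contains a set $B$ of three edges. Each edge of $A$ is separated from each edge of $B$. By Fact~\ref{fact:neighbors}~(ii) the six edges share a vertex $a$, and hence $n\ge7$.

An edge $e$ avoiding $a$ is disjoint from some edge of $A$ and from some edge of $B$. So $I_i(e)$ meets both $(-\infty,p_i]$ and $(p_i,\infty)$, and therefore contains $p_i$. Consequently, coordinate $i$ separates no two edges of $K_n-a$, and on these edges the other $d-1$ coordinates form a representation.
\qed

\section{Boxicity of the Petersen graph and of $\KG(n,2)$}\label{sec:proof}

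We first give the upper bound (Lemma~\ref{lem:upper}). We then exclude representations with $n-3$ thin coordinates (Lemma~\ref{lem:lower}), after which the theorem follows by induction.

\subsection{The upper bound}

\begin{lemma}[Caoduro and Lichev~\cite{CL}]\label{lem:upper}
$\KG(n,2)$ has an $(n-2)$-representation.
\end{lemma}

\noindent{\em Proof.}
Index the coordinates by $i\in\{2,\dots,n-1\}$, and set
\[
I_i(ij):=\{j\},\qquad I_i(e):=\conv([n]\setminus e)\ \text{ if } i\notin e,
\]
where $\conv$ denotes the convex hull in $\mathbb R$. Let $e,f$ be disjoint edges. If both avoid $i$, then $I_i(e)$ and $I_i(f)$ contain $i$. If one of them is $ij$, then both intervals contain $j$.

Now consider neighbors $aj$ and $ak$. If $a\notin\{1,n\}$, coordinate $a$ separates them. If $a\in\{1,n\}$, we may assume $j\notin\{1,n\}$, and then $I_j(aj)=\{a\}$ while $a\notin I_j(ak)$.
\qed

\subsection{The lower bound}

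\begin{lemma}\label{lem:lower}
For $n\ge5$, no $(n-3)$-representation of $\KG(n,2)$ has only thin coordinates.
\end{lemma}

\noindent{\em Proof.}
Suppose that one does, and fix points $p_i$ with $|L_i|,|R_i|\le2$ for $i\in[n-3]$.

\smallskip\noindent{\em Step 1: $n\le6$.}
Let $M$ be the set of edges belonging to no side. Their boxes all contain $(p_1,\dots,p_{n-3})$, so $M$ is a matching, and
\begin{equation}\label{eq:count}
\binom n2\ \le\ |M|+\sum_{i=1}^{n-3}\bigl(|L_i|+|R_i|\bigr)\ \le\ \Bigl\lfloor\frac n2\Bigr\rfloor+4(n-3).
\end{equation}
This implies $(n-4)(n-6)\le0$, so $n\in\{5,6\}$. For both values, equality holds throughout (\ref{eq:count}). Hence \emph{$|M|=\lfloor n/2\rfloor$, and the sides are pairwise disjoint sets of exactly two edges.}

\smallskip\noindent{\em Step 2: $n=5$.}
From each of $L_i$ and $R_i$ select an edge whose interval is nearest to $p_i$. These two edges are neighbors, so they span three vertices. Since $3(n-3)>n$, two edges $e,g$ selected in different coordinates are neighbors. In any further coordinate $j$, both of their intervals contain $p_j$, so one of their own two coordinates separates them. By symmetry, assume that $L_1=\{e,e'\}$, that $g\in L_2$, and that coordinate $1$ separates $e$ and $g$.

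Let $N:=\{f:\ell_1(f)>r_1(e)\}$. As $r_1(e')\le r_1(e)$, the edges of $N$ are common neighbors of $e$ and $e'$, so $|N|\le4$ by Fact~\ref{fact:neighbors}~(i). On the other hand, $N$ contains the following distinct edges:
\begin{itemize}
\item[-] the two edges of $R_1$;
\item[-] the edge $g$, because $I_1(g)$ contains $p_1$ and misses $I_1(e)$;
\item[-] every neighbor of $e$ in $M$, for the same reason, since only coordinate $1$ can separate it from $e$.
\end{itemize}
So $e$ has at most one neighbor in $M$. Thus $M$ is not a perfect matching, and $n=5$.

\smallskip\noindent{\em Step 3: the Petersen graph.}
Now $M$ misses only one vertex, so $e$ has exactly one neighbor $m\in M$, and $N=R_1\cup\{g,m\}$ has four elements. By Fact~\ref{fact:neighbors}~(i), $e$ and $e'$ are disjoint, and we can number the vertices so that
\[
e=12,\qquad e'=34,\qquad m=13,\qquad N=\{13,14,23,24\}.
\]
The second edge of $M$ is disjoint from $e$ and $m$, so it is $45$. This leaves $L_2\cup R_2=\{g,15,25,35\}$. As $g\in\{14,23,24\}$ is a neighbor of both edges of $R_2$, we get $g=23$ and $R_2=\{25,35\}$.

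The intervals $I_1(13)$, $I_1(25)$ and $I_1(35)$ contain $p_1$, and $25\notin N$. Hence coordinate $1$ separates neither $12$ from $25$ nor $13$ from $35$, and coordinate $2$ must separate both pairs. There, the intervals of $12$ and $13$ contain $p_2$, while those of $25$ and $35$ lie to the right of $p_2$. This gives the strict inequalities in
\[
r_2(12)<\ell_2(25)\le r_2(13)<\ell_2(35)\le r_2(12).
\]
The other two hold because $25$ is disjoint from $13$, and $35$ from $12$. This is a contradiction.
\qed

\medskip\noindent{\em Proof of Theorem~\ref{thm:main}.}
Lemma~\ref{lem:upper} gives the upper bound. If the lower bound fails, take the smallest $n\ge5$ for which $\KG(n,2)$ has an $(n-3)$-representation. By Lemma~\ref{lem:thin} and the minimality of $n$, all its coordinates are thin, contradicting Lemma~\ref{lem:lower}.
\qed

\section{Conclusion}\label{sec:conclusion}

One point on each axis is enough to determine the boxicity of $\KG(n,2)$. The proof also shows why the formula starts at $n=5$. The count (\ref{eq:count}) is tight for $n=4$ as well, but the inequality $3(n-3)>n$ of Step~2 fails. Indeed, the disjointness graph of the edges of $K_4$ is a perfect matching, which has boxicity $1$.

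The classification of Caoduro and Seb\H{o} keeps its own interest, since their algorithms for complements of line graphs~\cite{CS,CSfull} rest on it. Our argument concerns only the value of the boxicity.

For $k\ge3$, the results of~\cite{ChS,CL} place $\boxi(\KG(n,k))$ between $n-2k$ and $n-2$. The two sides of a point are still cross-intersecting families, so an analogue of Lemma~\ref{lem:thin} may help with the following case of the problem, raised in~\cite{CL}, of finding the exact value.

\begin{problem}
Let $k\ge3$ be fixed. Is $\boxi(\KG(n,k))=n-2$ for all sufficiently large $n$?
\end{problem}

\end{document}
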